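\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\un}{\mathbf 1}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccr}{c_{crit}}

\title{Langevin process reflected at a partially elastic boundary:\\
a short proof of the entrance theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle driven by white noise bounces on a wall, which multiplies its speed
by $c$ at each impact. For $c\ge\ccr=\exp(-\pi/\sqrt3)$, Jacob proved that the
law of the motion converges as the initial speed tends to zero, and that the
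limit is the unique weak solution of the equation of motion started at rest on
the wall. We give a short proof of this result. It rests on a pathwise bound on
the velocity and on Doeblin's contraction argument, applied at the times
$3^{-k}$. The critical and supercritical cases are treated together, and neither
the renewal theorem nor conditioned random walks are needed.
\end{abstract}

\section{Introduction}

In Langevin's description of a Brownian particle, noise acts on the velocity and
not on the position. Without friction the position is an integrated Brownian
motion, also called the free Langevin process. Since this particle has a
velocity, a wall acts on it through impacts. Place the wall at $0$, and let it
turn an incoming velocity $v<0$ into $-cv$. The motion in $[0,\infty)$ then obeys
\[
\text{(RLP)}\qquad
\left\{\begin{aligned}
X_t&=x+\int_0^t\dot X_s\,\de s,\\
\dot X_t&=u+B_t-(1+c)\sum_{0<s\le t}\dot X_{s-}\un_{X_s=0}+N_t .
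\end{aligned}\right.
\]
Here $B$ is a standard Brownian motion. The continuous nondecreasing process $N$
starts from $0$ and may increase only when $(X,\dot X)=(0,0)$.

The equation can be solved one bounce at a time, except at the point $(0,0)$.
With a deterministic force, even a smooth one, several solutions may start from
that point; see Ballard \cite{Ballard}. With white noise, Bertoin \cite{Bertoin}
obtained weak uniqueness for $c=0$. Jacob \cite{JacobI} showed that a particle
started elsewhere never reaches $(0,0)$ exactly when $c\ge\ccr=\exp(-\pi/\sqrt3)$.
In that range he proved that the solutions started near $(0,0)$ converge in law,
and that their limit is the only solution started from $(0,0)$. These are
Theorems~\ref{th1} and~\ref{th2} below, and our purpose is to prove them simply.
The range $0<c<\ccr$, which we do not consider, is treated in \cite{JacobII}.

The proof in \cite{JacobI} observes the particle at its first bounce faster than
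a given speed. It extends the random walk of logarithmic bounce speeds to a
two-sided, spatially stationary walk, and then shows that the infinitely many
early arches have finite total duration. This takes two separate constructions.
The one for $c=\ccr$ uses duality and growth estimates for random walks
conditioned to stay positive. The method is used again in \cite{JacobII}.
Overshoots and fluctuation theory also underlie the general results on
self-similar Markov processes started from the origin
\cite{CC,BS,DDK,KRSY}.

We observe the particle at \emph{deterministic} times, so that no durations have
to be summed. A pathwise inequality keeps it in a region of the natural size at
each time $t$. From this region it has a fixed chance of forgetting its past by
time $3t$. As there are infinitely many such scales before time $1$, an initial
condition close to $(0,0)$ is forgotten. The only input from outside the
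textbooks is McKean's law for the speed at the end of an arch \cite{McKean}. The
proof also gives convergence in total variation on every time interval
$[r,\infty)$ with $r>0$.

The tools have a history. The contraction argument goes back to Doeblin and
Harris; see \cite{HM}. The closest precedent we know for the strategy is the work
of Costantini and Kurtz \cite{CK}, who use scaling and coupling to prove
uniqueness for a reflecting diffusion started at the tip of a cusp. Wong
\cite{Wong} studied the free Langevin process in logarithmic time. The random
walk in Lemma~\ref{lem:away} comes from \cite{McKean,JacobI}, and the idea that a
solution must leave $(0,0)$ at once because $B$ is nowhere monotone is in
\cite{JacobI}. We do not assume any result of \cite{JacobI,JacobII}.

Section~\ref{sec:prelim} contains the pathwise bound and solves (RLP) away from
the origin. Section~\ref{sec:enter} states the two theorems and derives them from
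Lemma~\ref{lem:key}, which is then proved in Sections~\ref{sec:minor}
and~\ref{sec:key}. The appendix recalls why the free process avoids $(0,0)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model, preliminary study}

\subsubsection*{Notations}

We assume $c\ge\ccr$ throughout. Set
\[
D=\big(\{0\}\times(0,\infty)\big)\cup\big((0,\infty)\times\R\big),\qquad
D^0=D\cup\{(0,0)\},
\]
and call $(0,0)$ the origin. Let $\C$ be the space of c\`adl\`ag paths
$(x,\dot x):[0,\infty)\to D^0$ with $x(t)=x(0)+\int_0^t\dot x(s)\,\de s$. As in
\cite{JacobI}, a sequence converges in $\C$ when $x(0)$ converges and $\dot x$
converges in the Skorohod topology.

A \emph{solution} of (RLP) is a weak solution in the usual sense. It is an
adapted quadruplet $(X,\dot X,N,B)$, on a space with a filtration $(\F_t)$
satisfying the usual conditions, such that $B$ is an $(\F_t)$-Brownian motion and
$Z=(X,\dot X)$ has paths in $\C$. We write
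\[
I_t=\int_0^tB_s\,\de s,\qquad \omega_t=\sup_{r,s\le t}|B_s-B_r| .
\]
The \emph{free motion} from $(x,u)$ is $Y_t=x+ut+I_t$, with velocity
$\dot Y_t=u+B_t$.

\subsubsection*{A pathwise bound}

If $X_s=0$ with $s>0$, then $\dot X_{s-}\le0$, because $X$ is nonnegative. So the
wall only pushes the velocity upwards. This gives a bound in both directions.

\begin{lemma}\label{lem:bound}
If {\rm(RLP)} holds on $[0,t]$, then for all $s\le t$,
\[
\dot X_s\ge u+B_s,\qquad |\dot X_s|\le(1+c)(|u|+\omega_t).
\]
\end{lemma}

\begin{proof}
The first inequality holds because both boundary terms in (RLP) are nonnegative.
It implies $\dot X\ge-(|u|+\omega_t)$ on $[0,t]$. If $X$ has no zero in $(0,s]$,
then $\dot X_s=u+B_s$. Otherwise let $g$ be the last zero. Then
\[
\dot X_s=-c\dot X_{g-}+B_s-B_g\le c(|u|+\omega_t)+\omega_t .\qedhere
\]
\end{proof}

\subsubsection*{Starting away from the origin}

We use the following theorem of McKean \cite{McKean}. The free motion from
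$(0,1)$ returns to $0$ almost surely, and its speed $h$ at the first return has
density
\begin{equation}\label{eq:mckean}
\frac3{2\pi}\,\frac{h^{3/2}}{1+h^3},\qquad h>0 .
\end{equation}
Euler's beta integral gives $\EE\,h^q=1/\big(2\cos(\pi(1+q)/3)\big)$ for
$|q|<1/2$. Differentiating at $q=0$, we find $\EE\ln h=\pi/\sqrt3$.

\begin{lemma}\label{lem:away}
Let $z=(x,u)\in D$. For almost every path of $B$, {\rm(RLP)} has exactly one
solution from $z$. It stays in $D$, has $N\equiv0$, and bounces finitely often in
each bounded time interval. If $x=0$, the logarithms of its successive outgoing
speeds $V_0=u,V_1,V_2,\dots$ form a random walk with steps distributed as
$\ln(ch)$, and $\limsup V_n=\infty$.
\end{lemma}

\begin{proof}
A solution has to follow the free motion until the first positive zero $\zeta_1$
of $X$. If $\zeta_1=\infty$, we are done. Otherwise it leaves the wall with speed
$V_1=-c\dot X_{\zeta_1-}$, which is positive by Lemma~\ref{lem:polar} in the
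appendix. Repeating this determines the solution up to each of the bounce times
$\zeta_n$. By the strong Markov property of $B$ and Brownian scaling, the ratios
$V_{n+1}/V_n$ are independent copies of $ch$. The random walk $\ln V_n$ is
nondegenerate and has drift $\ln(c/\ccr)\ge0$, so its upper limit is $+\infty$
\cite[Section XII.2]{Feller}. Since $V_n\le(1+c)(|u|+\omega_{\zeta_n})$ by
Lemma~\ref{lem:bound}, we get $\zeta_n\to\infty$.
\end{proof}

Write $\PP^c_z$ for the law of this solution $Z$, and $\PP^c_u=\PP^c_{(0,u)}$.
Write $P_t(z,\cdot)$ for the law of $Z_t$. Two properties hold for every solution
of (RLP), including any that starts from the origin.

\medskip\noindent\emph{Markov property.} Let $T$ be a stopping time. On
$\{T<\infty,\ Z_T\in D\}$, the process $Z_{T+\cdot}$ is the solution of
Lemma~\ref{lem:away} started from $Z_T$ and driven by $B_{T+\cdot}-B_T$. This
Brownian motion is independent of $\F_T$, so the conditional law of $Z_{T+\cdot}$
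given $\F_T$ is $\PP^c_{Z_T}$. In particular, $(P_t)$ is a Markov semigroup on $D$.

\medskip\noindent\emph{Scaling.} For $\lambda>0$, the process
$(\lambda^3X,\lambda\dot X,\lambda N,\lambda B)_{t/\lambda^2}$ is again a
solution. The map $(x,u)\mapsto(\lambda^3x,\lambda u)$ sends the box
\[
K_R=\{(x,u)\in D:\ x\le R^3,\ |u|\le R\}
\]
onto $K_{\lambda R}$.

\subsection{Convergence of laws}\label{sec:laws}

For probability measures $\mu$ and $\mu'$, let
$\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. This distance is complete, and it does not
increase when a Markov kernel is applied.

Let $\DD$ be the Skorohod space of paths $[0,\infty)\to\R^3$. We use three
standard facts.
\begin{itemize}
\item The space $\DD$ has a complete separable metric $d$ such that
$d(w,w')\le\sup_t|w_t-w'_t|$ \cite[Section 3.5]{EK}.
\item Let $\rho(\mu,\mu')=\sup|\mu(f)-\mu'(f)|$, the supremum being over
$1$-Lipschitz functions $f:\DD\to[-1,1]$. Then $\rho$ is a complete metric for
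weak convergence \cite[Sections 11.3 and 11.5]{Dudley}.
\item Weak convergence on $\DD$ implies convergence of the finite-dimensional
marginals at all times outside a countable subset of $(0,\infty)$, and these
marginals determine the limit \cite[Section 3.7]{EK}.
\end{itemize}

\section{Entering with zero velocity}\label{sec:enter}

For $v>0$, let $\tau_v=\inf\{t>0:\ X_t=0,\ \dot X_t>v\}$. Let $H$ have the law of
$\ln\dot X_{\tau_1}$ under $\PP^c_1$. Thus $H$ is the first strict ascending
ladder height of the random walk in Lemma~\ref{lem:away}. Put $\mu_H=\EE H$ and
\[
m(\de y)=\frac1{\mu_H}\,\PP(H>y)\,\de y,\qquad y>0 .
\]
The proof will show that $\mu_H$ is finite. Here are the two theorems of
\cite{JacobI}. In the first, we allow the starting point to approach the origin
from anywhere in $D$.

\begin{theorem}\label{th1}
As $z\to(0,0)$ in $D$, the laws $\PP^c_z$ converge weakly on $\C$ to a law
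$\PP^c_{0^+}$. In particular, $\PP^c_u\to\PP^c_{0^+}$ as $u\downarrow0$. Under
$\PP^c_{0^+}$, the times $\tau_v$ are positive and finite, and:
\begin{itemize}
\item[$(*)$] Almost surely $\tau_v\to0$ as $v\downarrow0$. For each $v>0$, given
$\dot X_{\tau_v}=u$, the process $(Z_{\tau_v+t})_{t\ge0}$ has law $\PP^c_u$ and is
independent of $(Z_s)_{s<\tau_v}$.
\item[$(**)$] For each $v>0$, the variable $\ln(\dot X_{\tau_v}/v)$ has law $m$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Under $\PP^c_{0^+}$, the jumps of $\dot X$ are summable on bounded intervals, the
process
\[
B_t=\dot X_t+(1+c)\sum_{0<s\le t}\dot X_{s-}\un_{X_s=0}
\]
is a Brownian motion, and $(X,\dot X,0,B)$ solves {\rm(RLP)} from $(0,0)$.
Conversely, for every solution of {\rm(RLP)} from $(0,0)$, we have $N\equiv0$
almost surely, and $(X,\dot X)$ has law $\PP^c_{0^+}$.
\end{theorem}

We deduce both from a statement about one-dimensional marginals, proved in
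Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
For each $t>0$ there is a probability measure $\eta_t$ on $D$ such that
$\|P_t(z,\cdot)-\eta_t\|\to0$ as $z\to(0,0)$ in $D$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
\emph{Step 1: convergence.}
Let $Q_z$ be the law on $\DD$ of $W=(Z,B)$, where $Z$ starts from $z\in D$. For
$0<r\le1$, erase the beginning of the path by setting
\[
W^r_t=\un_{t\ge r}\,(Z_t,\,B_t-B_r).
\]
By Lemma~\ref{lem:bound}, there is a constant $C$, depending only on $c$, such that
\[
\EE\,d(W,W^r)\le\EE\sup_{t\le r}|W_t|\le C\big(|z|+\sqrt r\,\big).
\]
By the Markov property, the law of $W^r$ is the image of $P_r(z,\cdot)$ under a
kernel that does not depend on $z$. By Lemma~\ref{lem:key}, it converges in total
variation as $z\to(0,0)$. The limit $\Lambda_r$ is the law obtained by starting
the solution at time $r$ from a point with law $\eta_r$. Hence
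\[
\limsup_{z,z'\to(0,0)}\rho(Q_z,Q_{z'})\le2C\sqrt r .
\]
Since $r$ is arbitrary, $Q_z$ is Cauchy and converges weakly to a law $Q_0$.

\medskip\noindent\emph{Step 2: the limit is a solution.}
Now let $W=(Z,B)$ have law $Q_0$. Pass to the limit in the finite-dimensional
marginals, and use right-continuity at the exceptional times. This shows that
$Z_0=(0,0)$, and that $B$ is a Brownian motion whose increments after any time $t$
are independent of $(W_s)_{s\le t}$. It also shows that $W^r$ has law $\Lambda_r$
for all but countably many $r\in(0,1]$. For such $r$, almost surely for all
$t\ge r$, we have $Z_t\in D$ and
\[
X_t-X_r=\int_r^t\dot X_s\,\de s,\qquad
\dot X_t-\dot X_r-(B_t-B_r)=-(1+c)\sum_{r<s\le t}\dot X_{s-}\un_{X_s=0}.
\]
Let $r\downarrow0$. The path $W$ is right-continuous at $0$, and the terms of the
sum all have the same sign. So the jumps are summable, and $(X,\dot X,0,B)$ solves
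(RLP) from the origin, in the augmented filtration of $W$.

Define $\PP^c_{0^+}$ as the law of $Z$ on $\C$. The map $W\mapsto(X_0,\dot X)$ is
continuous, so $\PP^c_z\to\PP^c_{0^+}$ weakly on $\C$.

\medskip\noindent\emph{Step 3: uniqueness.}
Take any solution from the origin. If $Z$ vanished on an interval $[0,\eps)$, then
$B=-N$ would be monotone there, which has probability zero. By right-continuity,
there are therefore arbitrarily small rational $s>0$ with $Z_s\in D$. The Markov
property at these times shows that $Z_t\in D$ for all $t>0$. Hence $N\equiv0$.

Fix $t>0$. The law of $Z_{s+t}$ is $\EE\,P_t(Z_s,\cdot)$. As $s\downarrow0$ we have
$Z_s\to(0,0)$, so this law tends to $\eta_t$ by Lemma~\ref{lem:key} and dominated
convergence. Also $Z_{s+t}\to Z_t$. Thus $Z_t$ has law $\eta_t$. Together with the
Markov property, this determines the law of $Z$, and Theorem~\ref{th2} is proved.

\medskip\noindent\emph{Step 4: property $(*)$.}
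By symmetry and Blumenthal's zero--one law, $I_t$ is negative at arbitrarily small
times. If $X$ had no zero in some interval $(0,\eps)$, it would equal $I$ there,
contradicting $X\ge0$. So $X$ has zeros at arbitrarily small positive times. At
each of them $\dot X>0$, since $Z$ is in $D$. Hence $\tau_v\to0$ as $v\downarrow0$.

Each $\tau_v$ is positive, because $\dot X_t\to0$ as $t\downarrow0$. By
Lemma~\ref{lem:away} and the Markov property, the bounce times do not accumulate
in $(0,\infty)$, and the outgoing speeds are unbounded. So $\tau_v$ is a finite
stopping time, with $X_{\tau_v}=0$ and $\dot X_{\tau_v}>v$. The Markov property at
$\tau_v$ gives the rest of $(*)$.

\medskip\noindent\emph{Step 5: property $(**)$.}
Let $\mathcal R=\{\ln\dot X_{\tau_v}:v>0\}$ be the set of record logarithmic
speeds. By $(*)$, its points above any level $a$ form a renewal sequence: the
first is $\ln\dot X_{\tau_v}$ with $v=e^a$, and each is followed by an independent
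gap distributed as $H$. In particular, the measure $U(A)=\EE\,\#(\mathcal R\cap A)$
is finite on bounded sets. By scaling and Step~3, the law of $\mathcal R$ is
translation invariant. Thus $U(\de s)=\kappa\,\de s$ for a finite constant $\kappa$.

The set $\mathcal R$ is unbounded below, since $\dot X_{\tau_v}\to0$ as
$v\downarrow0$. So its smallest positive point, $\ln\dot X_{\tau_1}$, is the
successor of exactly one point $s\le0$. Sum over the points $s\in(a,0]$, and let
$a\to-\infty$. For every Borel set $A\subset(0,\infty)$, this gives
\[
\PP^c_{0^+}\big(\ln\dot X_{\tau_1}\in A\big)
=\kappa\int_{-\infty}^0\PP(s+H\in A)\,\de s
=\kappa\int_A\PP(H>y)\,\de y .
\]
Taking $A=(0,\infty)$, we see that $\mu_H<\infty$ and $\kappa=1/\mu_H$. This is
$(**)$ for $v=1$, and scaling gives it for every $v$.
\end{proof}

\subsection{A minorization on boxes}\label{sec:minor}

\begin{lemma}\label{lem:minor}
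For each $R>0$ there is a nonzero measure $\nu$ on $D$ such that
$P_2(z,\cdot)\ge\nu$ for all $z\in K_R$.
\end{lemma}

\begin{proof}
In the first unit of time we drive the particle away from the wall. In the second
we let it move freely.

We begin with the classical decomposition of the free motion into a cubic and a
bridge. For $t\in[0,1]$, put $\phi(t)=t^2(3-2t)\in[0,1]$ and
\[
\beta_t=I_t-\phi(t)I_1+t^2(1-t)B_1 .
\]
From $\EE\,I_tB_1=t^2/2$ and $\EE\,I_tI_1=t^2/2-t^3/6$, one checks that
$\EE\,\beta_tB_1=\EE\,\beta_tI_1=0$. So the Gaussian process $\beta$ is independent
of $(I_1,B_1)$. The free motion from $(x,u)$ can be written as
\begin{equation}\label{eq:cubic}
Y_t=(1-\phi(t))\,x+\phi(t)\,Y_1+t(1-t)^2\,u-t^2(1-t)\,\dot Y_1+\beta_t .
\end{equation}
Fix $L>0$ such that $\PP(\min_{[0,1]}\beta>-L)\ge1/2$.

\emph{First unit of time.} The Gaussian vector $(I_1,B_1)$ is nondegenerate. So
the event
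\[
E=\{B_1\ge R,\ I_1\ge R+L,\ \omega_1\le M\}
\]
has positive probability when $M$ is large. Let $z=(x,u)\in K_R$. On $E$,
Lemma~\ref{lem:bound} gives $\dot X_1\ge u+B_1\ge0$ and $X_1\ge x+u+I_1\ge L$. It
also bounds $X_1$ and $\dot X_1$ above by $M'=R^3+(1+c)(R+M)$. Hence
\[
P_1(z,G)\ge\PP(E)\quad\text{for }z\in K_R,\qquad\text{where }G=[L,M']\times[0,M'] .
\]

\emph{Second unit of time.} Start from $z\in G$, and let $G'=[L,L+1]\times[-1,0]$.
If $(Y_1,\dot Y_1)\in G'$ and $\min\beta>-L$, then \eqref{eq:cubic} shows that
$Y>0$ on $[0,1]$, so that $Z_1=(Y_1,\dot Y_1)$. By compactness, the Gaussian
density of $(Y_1,\dot Y_1)$ is at least some $\gamma>0$ on $G'$, uniformly in
$z\in G$. As $\beta$ is independent of $(Y_1,\dot Y_1)$, we obtain
\[
P_1(z,A)\ge\tfrac12\gamma\,\mathrm{Leb}(A\cap G')\quad\text{for }z\in G .
\]
The lemma follows, with $\nu(A)=\frac12\gamma\,\PP(E)\,\mathrm{Leb}(A\cap G')$.
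\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $\eps>0$. By Lemma~\ref{lem:bound}, there is an $R$ such that
$P_1(z,K_R)\ge1-\eps$ for all $z\in K_1$. Let $\delta\in(0,1]$ be the mass of the
measure $\nu$ that Lemma~\ref{lem:minor} provides for this $R$. By scaling, for
every $s>0$ there is a measure $\nu_s$, with the same mass $\delta$, such that
\begin{align}
P_s(z,K_{R\sqrt s})&\ge1-\eps&&\text{for }z\in K_{\sqrt s},\label{eq:tight}\\
P_{2s}(z,\cdot)&\ge\nu_s&&\text{for }z\in K_{R\sqrt s}.\label{eq:doeblin}
\end{align}

Take $z,z'\in K_{\sqrt s}$, and set $\Delta(s)=\|P_s(z,\cdot)-P_s(z',\cdot)\|$.
Write the Jordan decomposition
\[
P_s(z,\cdot)-P_s(z',\cdot)=\alpha-\alpha' .
\]
The measures $\alpha\le P_s(z,\cdot)$ and $\alpha'\le P_s(z',\cdot)$ both have mass
$\Delta(s)$. By \eqref{eq:tight}, each gives mass at least $\Delta(s)-\eps$ to
$K_{R\sqrt s}$. By \eqref{eq:doeblin}, the measures $\alpha P_{2s}$ and
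$\alpha'P_{2s}$ therefore both dominate $(\Delta(s)-\eps)^+\nu_s$. Their difference
is $P_{3s}(z,\cdot)-P_{3s}(z',\cdot)$. Cancelling the common part gives
$\Delta(3s)\le\Delta(s)-\delta(\Delta(s)-\eps)^+$, and so
\[
\Delta(3s)-\eps\le(1-\delta)\big(\Delta(s)-\eps\big).
\]
Apply this with $s=3^{-k}t,\dots,3^{-1}t$. We get
\[
\|P_t(z,\cdot)-P_t(z',\cdot)\|\le\eps+(1-\delta)^k
\qquad\text{for all }z,z'\in K_{\sqrt{3^{-k}t}}.
\]
Since $\eps$ and then $k$ are arbitrary, $P_t(z,\cdot)$ is Cauchy in total
variation as $z\to(0,0)$ in $D$. Its limit is $\eta_t$. \qed

\appendix
\section{The free motion avoids the origin}

The following fact is a case of Bulinskaya's lemma \cite{Bulinskaya}. We include
the usual proof.

\begin{lemma}\label{lem:polar}
For any starting point, there is almost surely no $t>0$ with $Y_t=\dot Y_t=0$.
\end{lemma}

\begin{proof}
Fix $0<a<b$ and $\eps>0$. For $t\ge a$, the variable $Y_t$ is Gaussian with
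variance $t^3/3$, so its density is bounded by a constant $C_a$. Let $A_n$ be the
event that $|Y_{k/n}|\le\eps/n$ for some integer $k$ with $a\le k/n\le b+1$. A
union bound gives $\PP(A_n)\le2C_a(b+1)\eps$. If $Y_t=\dot Y_t=0$ for some
$t\in[a,b]$, then $Y_{\lceil nt\rceil/n}=o(1/n)$, so $A_n$ occurs for all large
$n$. By Fatou's lemma, this has probability at most $2C_a(b+1)\eps$. Let
$\eps\to0$, and then $a\to0$ and $b\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballard} P.~Ballard. The dynamics of discrete mechanical systems with
perfect unilateral constraints. \emph{Arch. Ration. Mech. Anal.} 154 (2000),
199--274.

\bibitem{Bertoin} J.~Bertoin. A second order SDE for the Langevin process
reflected at a completely inelastic boundary. \emph{J. Eur. Math. Soc.} 10 (2008),
625--639.

\bibitem{BS} J.~Bertoin and M.~Savov. Some applications of duality for L\'evy
processes in a half-line. \emph{Bull. Lond. Math. Soc.} 43 (2011), 97--110.

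\bibitem{Bulinskaya} E.~V. Bulinskaya. On the mean number of crossings of a level
by a stationary Gaussian process. \emph{Theory Probab. Appl.} 6 (1961), 435--438.

\bibitem{CC} M.~E. Caballero and L.~Chaumont. Weak convergence of positive
self-similar Markov processes and overshoots of L\'evy processes.
\emph{Ann. Probab.} 34 (2006), 1012--1034.

\bibitem{CK} C.~Costantini and T.~G. Kurtz. Existence and uniqueness of reflecting
diffusions in cusps. \emph{Electron. J. Probab.} 23 (2018). arXiv:1710.06281.

\bibitem{DDK} S.~Dereich, L.~D\"oring and A.~E. Kyprianou. Real self-similar
processes started from the origin. \emph{Ann. Probab.} 45 (2017).
arXiv:1501.00647.

\bibitem{Dudley} R.~M. Dudley. \emph{Real Analysis and Probability}. Cambridge
University Press, 2002.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its
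Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic
theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields
and Applications VI}. Birkh\"auser, 2011.

\bibitem{JacobI} E.~Jacob. Langevin process reflected on a partially elastic
boundary I. \emph{Stochastic Process. Appl.} 122 (2012). arXiv:1004.1953.

\bibitem{JacobII} E.~Jacob. Langevin process reflected on a partially elastic
boundary II. In \emph{S\'eminaire de Probabilit\'es XLV}. Springer, 2013.
arXiv:1103.2845.

\bibitem{KRSY} A.~E. Kyprianou, V.~Rivero, B.~\c{S}eng\"ul and T.~Yang. Entrance
laws at the origin of self-similar Markov processes in high dimensions.
\emph{Trans. Amer. Math. Soc.} 373 (2020). arXiv:1812.01926.

\bibitem{McKean} H.~P. McKean. A winding problem for a resonator driven by a white
noise. \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.

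\bibitem{Wong} E.~Wong. Some results concerning the zero-crossings of Gaussian
noise. \emph{SIAM J. Appl. Math.} 14 (1966), 1246--1254.

\end{thebibliography}
\end{document}
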